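# Equilibrium of No-Tension Bodies under Self-Weight without a Safe Load Condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider an elastic no-tension (masonry-like) body on fixed supports, in any dimension, loaded by its weight and by surface forces with no upward component. Traction-free faces are allowed. For polyhedra, and for piecewise smooth bodies whose curved faces are supported or unloaded, an equilibrium displacement exists if and only if some square-integrable compressive stress balances the load. On a general Lipschitz domain one bounded stress of this kind suffices. No margin of safety is required. The proof rests on a local one-sided Korn inequality, which also gives compactness of all minimising sequences. Examples show that the total crack strain can be infinite and that the direction condition on the load cannot be omitted.

## 1. Introduction

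The no-tension model describes masonry as a material that is elastic in compression and cracks freely under traction. Its static principle goes back to Heyman [H66]: a structure stands if some compressive stress field balances its load. For an elastic body this gives a unique stress of least complementary energy. The energy does not control the opening of cracks, so it is a separate problem whether this stress comes from a displacement.

Anzellotti [A85] and Giaquinta and Giusti [GG85] proved existence of displacements of bounded deformation under a uniform safe load condition. It asks for a balancing stress $\tau\le -cI$ with $c>0$. No such stress exists once a smooth part of the boundary is free of traction. This excludes a wall or a vault under its own weight.

More general sufficient conditions were given in [AA93]. Šilhavý [Š12] replaced the safe load condition by the absence of collapse mechanisms in a space of displacements whose strain is a finite measure on $\bar\Omega$. The relation between balancing stresses and lower bounds for the energy is studied in [LPŠ10, Š14]. Balancing stresses for bodies under gravity are constructed in [LŠZ07], and explicit solutions for panels in [LZ03, F10]. To our knowledge, it has remained open whether a balancing stress alone guarantees a displacement for a heavy body on fixed supports.

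We show that it does. For piecewise regular boundaries our condition is necessary and sufficient. For general Lipschitz boundaries we need the balancing stress to be bounded. The displacement has locally bounded deformation, up to and including the supports. This cannot be improved to a global statement: we give a square panel whose only equilibrium has infinite crack strain.

The proof studies the set $Z$ of points near which the energy controls the displacement. This set is locally convex. The main estimate shows that control spreads across any part of $\partial Z$ that transmits force. Hence the rest of the body receives no force from $Z$ or from the supports. Since it has weight, it must be empty. A splitting of no-tension bodies into self-equilibrated parts under special loads was observed by Del Piero [DP89].

## 2. Model

Let $\Omega\subset\mathbb R^n$, $n\ge2$, and let $\mathbb S$ be the space of symmetric matrices with the Frobenius norm. We write $\xi=\xi^+-\xi^-$ for the spectral splitting and $\varepsilon(u)$ for the symmetric gradient. The displacement $u$, the stress $\sigma$ and the crack strain $\lambda$ satisfy

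$$
\begin{gathered}
\varepsilon(u)=\mathbb A\sigma+\lambda,\qquad \sigma\le0,\qquad \lambda\ge0,\qquad \sigma:\lambda=0,\\
\operatorname{div}\sigma+f=0\ \text{ in }\Omega,\qquad \sigma\nu=g\ \text{ on }\Gamma_N,\qquad u=u_0\ \text{ on }\Gamma_D .
\end{gathered}\tag{2.1}
$$

Here $\mathbb A$ is the compliance tensor. As usual, a crack may open along the support $\Gamma_D$. The stored energy density is

$$W(x,\xi)=\max_{\tau\le0}\Big(\tau:\xi-\tfrac12\mathbb A(x)\tau:\tau\Big).$$

It is convex and $C^1$ in $\xi$, and $0\le W\le C|\xi^-|^2$. The maximiser is $\sigma=\partial_\xi W$. With $\lambda=\xi-\mathbb A\sigma$ it satisfies $\lambda\ge0$, $\sigma:\lambda=0$ and $W=\frac12\mathbb A\sigma:\sigma$.

## 3. Assumptions

**Assumption 3.1.**

- **(A1)** $\Omega$ is a bounded Lipschitz domain. The set $\Gamma_D\subset\partial\Omega$ is non-empty and relatively open, $\Gamma_N=\partial\Omega\setminus\Gamma_D$, and $\mathcal H^{n-1}(\bar\Gamma_D\cap\Gamma_N)=0$.
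- **(A2)** $\mathbb A$ is measurable, bounded, symmetric and uniformly positive definite. Moreover $u_0\in H^1(\Omega)^n$, $f\in L^2(\Omega)^n$ and $g\in L^2(\Gamma_N)^n$.
- **(A3)** There is a vector $d$ such that $f\cdot d>0$ a.e. in $\Omega$ and $g\cdot d\ge0$ a.e. on $\Gamma_N$.

For a heavy body, $d$ points downwards. Condition (A3) does not restrict horizontal loads. Conditions (A1) and (A2) are in force throughout.

**Definition 3.2.** The pair $(\Gamma_N,g)$ is *piecewise regular* if there is a compact set $E$ with $\mathcal H^{n-2}(E)<\infty$ and the following property. Every point of $\Gamma_N\setminus E$ is the centre of a ball $B$ with $B\cap\partial\Omega\subset\Gamma_N$ such that

- either $\Omega\cap B$ is a half-ball,
- or $B\cap\partial\Omega$ is of class $C^{1,1}$ and $g=0$ there.

This covers polyhedra with arbitrary $g$ and piecewise smooth bodies with $g=0$, provided the edges and the rim of the support have finite $\mathcal H^{n-2}$ measure.

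We set

$$X=\{v\in H^1(\Omega)^n: v=0\text{ on }\Gamma_D\},\qquad G=\mathbb R^n\setminus\Gamma_N .$$

The set $G$ is open and contains $\Omega\cup\Gamma_D$. Fields on $\Omega$ are extended by zero, so that $X\subset H^1(G)^n$. The work of the loads and the set of admissible stresses are

$$\ell(v)=\int_\Omega f\cdot v+\int_{\Gamma_N}g\cdot v\,d\mathcal H^{n-1},$$

$$\Sigma=\Big\{\tau\in L^2(\Omega;\mathbb S):\ \tau\le0,\ \int_\Omega\tau:\varepsilon(v)=\ell(v)\ \text{ for all }v\in X\Big\}.$$

## 4. Energy functional

The results of this section are standard convex duality. For $v\in X$ and $\tau\in L^2(\Omega;\mathbb S)$ define

$$J(v)=\int_\Omega W(x,\varepsilon(u_0+v))-\ell(v),\qquad J^*(\tau)=\int_\Omega\tfrac12\mathbb A\tau:\tau-\tau:\varepsilon(u_0).$$

Let $\sigma_v$ and $\lambda_v$ be the stress and crack strain belonging to $\varepsilon(u_0+v)$.

**Lemma 4.1.** *Let $\Sigma\ne\emptyset$ and let $\sigma$ be the unique minimiser of $J^*$ on $\Sigma$. Then $\inf_XJ=-J^*(\sigma)$. Every minimising sequence $(v_k)$ of $J$ satisfies $\sigma_{v_k}\to\sigma$ in $L^2$ and $\sigma:\lambda_{v_k}\to0$ in $L^1$.*

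*Proof.* For $\tau\in\Sigma$, inserting $\ell(v)=\int\tau:\varepsilon(v)$ gives

$$J(v)+J^*(\tau)=\tfrac12\int_\Omega\mathbb A(\sigma_v-\tau):(\sigma_v-\tau)+\int_\Omega|\tau:\lambda_v|. \tag{4.1}$$

So it suffices to show $\inf J\le-J^*(\sigma)$.

By Korn's inequality, $J(v)+\frac1{2k}\|\varepsilon(v)\|_{L^2}^2$ has a minimiser $z_k\in X$. Comparison with $v=0$ and (4.1) show that $\sigma_{z_k}$ is bounded in $L^2$ and that $\varepsilon(z_k)/k\to0$ in $L^2$. The Euler–Lagrange equation is

$$\int_\Omega\big(\sigma_{z_k}+\varepsilon(z_k)/k\big):\varepsilon(v)=\ell(v)\qquad\text{for all }v\in X .$$

Thus a subsequence of $\sigma_{z_k}$ converges weakly to some $\tau\in\Sigma$. The choice $v=z_k$ gives $J(z_k)\le-J^*(\sigma_{z_k})$. By weak lower semicontinuity, $\inf J\le-J^*(\tau)\le-J^*(\sigma)$. ∎

### 4.1. Stress reconstruction

We obtain stresses by extending a linear functional of the strain below a sublinear one. This argument is used in [S26] for yield sets that may degenerate. A related construction for monotone maps is given in [CW13].

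**Lemma 4.2.** *Let $L:X\to\mathbb R$ be linear with $L(v)\le C\|\varepsilon(v)^-\|_{L^2}$. Then there is $\tau\in L^2(\Omega;\mathbb S)$ with $\tau\le0$ and $L(v)=\int\tau:\varepsilon(v)$. In particular, $\inf_XJ>-\infty$ implies $\Sigma\neq\emptyset$.*

*Proof.* The map $\xi\mapsto\|\xi^-\|_{L^2}$ is the distance to a convex cone, so it is sublinear. By the Hahn–Banach theorem, $\varepsilon(v)\mapsto L(v)$ extends to a linear functional on $L^2(\Omega;\mathbb S)$ that is bounded above by $C\|\xi^-\|_{L^2}$. The extension is continuous and non-positive on fields $\xi\ge0$. It is therefore represented by some $\tau\le0$.

If $J$ is bounded below, then $t\ell(v)\le C+Ct^2\|\varepsilon(v)^-\|_{L^2}^2$ for all $t>0$. Optimising in $t$ shows that the first part applies to $L=\ell$. ∎

### 4.2. Weak equilibria

**Definition 4.3.** A pair $(u_0+v,\sigma)$ is an *equilibrium* if the following conditions hold.

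1. $\sigma\in\Sigma$ minimises $J^*$ on $\Sigma$.
2. $v\in L^2_{\rm loc}(G)^n\cap BD_{\rm loc}(G)$ vanishes outside $\Omega$.
3. The measure $\lambda=\varepsilon(v)-1_\Omega(\mathbb A\sigma-\varepsilon(u_0))\mathcal L^n$ is positive semidefinite in $G$.
4. For all $\varphi\in C_c^1(G)$,
$$\int_\Omega\varphi f\cdot v-\sigma v\cdot\nabla\varphi-\varphi\,\sigma:(\mathbb A\sigma-\varepsilon(u_0))=0 . \tag{4.2}$$

**Remark 4.4.** On $\Gamma_D$, condition 3 is the usual relaxed Dirichlet condition $-v\odot\nu\ge0$. For $v\in X$ the left side of (4.2) equals $\int\varphi\,\sigma:\lambda$. Thus (4.2) is the condition $\sigma:\lambda=0$, written with the pairing of [A83, KT83].

Inside $\Omega$, let $\sigma_\delta$ be a mollification of $\sigma$. Integration by parts and (4.2) give $\int\varphi\,\sigma_\delta:d\lambda\to0$ for $\varphi\in C^1_c(\Omega)$. Since $\sigma_\delta:\lambda\le0$, it follows that

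$$\sigma_\delta:\lambda\to0\quad\text{in total variation, locally in }\Omega. \tag{4.3}$$

By Fatou's lemma, the first line of (2.1) holds a.e. for the absolutely continuous part of the strain.

## 5. Propagation of displacement bounds

In this section we fix $\sigma_0\in\Sigma$ and put $S=-\sigma_0\ge0$. Condition (A3) is not used. For $v\in X$ let

$$N(v)=\|\varepsilon(v)^-\|_{L^2(\Omega)}+|\ell(v)| .$$

The letter $\Lambda$ denotes constants independent of $v$. Since $S:\varepsilon(v)\ge-|S||\varepsilon(v)^-|$ and $\int S:\varepsilon(v)=-\ell(v)$, we have

$$\|\varepsilon(v)^-\|_{L^2}+\|S:\varepsilon(v)\|_{L^1}\le\Lambda N(v). \tag{5.1}$$

For a Lipschitz function $h$, testing the equilibrium equation with $hV$ gives

$$-\int SV\cdot\nabla h=\int h\,\big(S:\varepsilon(V)+f\cdot V\big). \tag{5.2}$$

This holds if $V\in X$ and $h$ has compact support in $G$. It also holds if $V$ is constant and $h$ has compact support in $\Omega$.

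Let $Z$ be the set of points of $G$ that have a neighbourhood $O$ with

$$\|v\|_{L^2(O)}\le\Lambda N(v)\qquad\text{for all }v\in X .$$

The set $Z$ is open and contains $\mathbb R^n\setminus\bar\Omega$. Hence $U:=G\setminus\bar Z$ is an open subset of $\Omega$.

### 5.1. Local convexity

For $v\in X$ define

$$w(p)=N(v)+\int_\Omega\frac{|\varepsilon(v)^-(z)|}{|p-z|^{n-1}}\,dz,\qquad I(p,q)=\int_{[p,q]}|\varepsilon(v)^-|\,d\mathcal H^1 .$$

Young's convolution inequality gives, for every bounded set $K$,

$$\|w\|_{L^{2n/(n-1)}(K)}\le\Lambda N(v). \tag{5.3}$$

The mean of $|\cdot-z|^{1-n}$ over $B_t(p)$ is at most $C(n)|p-z|^{1-n}$. Using this for $w$, and polar coordinates for $I$, we find

$$\frac1{|B_t|}\int_{B_t(p)}\big(I(p,q)+w(q)\big)\,dq\le C(n)\,w(p). \tag{5.4}$$

Finally, integration of $\varepsilon(v)$ along segments shows that

$$(v(q)-v(p))\cdot(q-p)\ge-|q-p|\,I(p,q) \tag{5.5}$$

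for a.e. pair $p,q$ in a convex subset of $G$. The next lemma adapts the classical proof of local boundedness of monotone maps [R69] to this inequality.

**Lemma 5.1.** *The intersection of $Z$ with any convex subset of $G$ is convex. For every compact $K\subset Z$,*

$$\|v\|_{L^{2n/(n-1)}(K)}+\|\varepsilon(v)\|_{L^1(K)}\le\Lambda N(v)\qquad\text{for all }v\in X. \tag{5.6}$$

*Proof.* Let $p_*$ be an inner point of a segment in $G$ whose endpoints lie in $Z$. Let $A\Subset Z$ be the union of two small balls around the endpoints. Put $\omega=(q-p)/|q-p|$. For $p$ near $p_*$ and $q\in A$, (5.5) gives a.e.

$$(v(p)\cdot\omega)^+\le|v(q)|+I(p,q).$$

At $p=p_*$ the directions $\omega$ cover an open subset of the sphere together with its negative. By continuity, $\int_A(\xi\cdot\omega)^+dq\ge c|\xi|$ for all $\xi\in\mathbb R^n$ and all $p$ near $p_*$. Integrating over $A$ and using (5.4), we obtain $|v|\le\Lambda w$ near $p_*$. By (5.3), $p_*\in Z$.

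Every point of $Z$ is an inner point of such a segment, so the first term in (5.6) is bounded. For $0\le\varphi\in C_c^1(Z)$,

$$\int\varphi\operatorname{tr}\varepsilon(v)^+=\int\varphi\operatorname{tr}\varepsilon(v)^--\int v\cdot\nabla\varphi ,$$

which bounds the second term. ∎

### 5.2. An estimate in a cylinder

Consider an affine change of variables $z=z_0+L\tilde z$ and a constant $c>0$. Set

$$\tilde v=L^Tv,\qquad\tilde S=cL^{-1}SL^{-T},\qquad\tilde f=cL^{-1}f . \tag{5.7}$$

Then $\varepsilon(\tilde v)=L^T\varepsilon(v)L$ and $\tilde S\ge0$. We keep the number $N(v)$ and transform the sets $\Omega$, $G$, $Z$. Relations (5.1)–(5.5) and the description of $Z$ remain valid, and only $\Lambda$ changes. The next proof uses nothing else, so the proposition holds in all such coordinates.

We write points as $(x,y)\in\mathbb R^{n-1}\times\mathbb R$ and vectors as $v=(v',v_n)$. Let $S'$ be the upper left $(n-1)\times(n-1)$ block of $S$. With $R=5000$ put

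$$\mathcal C=\{|x|\le R,\ |y|\le10\},\qquad Q=[-\tfrac1n,\tfrac1n]^{n-1}\times[2,3].$$

**Proposition 5.2.** *Suppose that $\mathcal C\subset G$, $\mathcal C\cap\{y\le-1\}\subset Z$ and $\mathcal C\cap\{y\ge1\}\subset\Omega\setminus Z$. Then*

$$\int_QS_{nn}\le C(n)\big(\|S'\|_{L^2(\mathcal C)}+\|f\|_{L^2(\mathcal C)}\big).$$

*Proof.* In this proof $C$ depends only on $n$, and $\Lambda$ is independent of $v$ and of the index $k$ below. Let $F=(|S'|+|f|)1_{\mathcal C}$, and let $\mathcal M$ be the Hardy–Littlewood maximal operator. Since $\mathcal M$ is bounded on $L^2$, it suffices to derive a contradiction from

$$\int_Q(\vartheta S_{nn}-\mathcal MF)>0 \tag{5.8}$$

for a small $\vartheta=\vartheta(n)>0$.

For $m=(\xi,1)$ and $\tilde m=(\zeta,1)$ with $|\xi|,|\zeta|\le1$, positivity of $S$ gives

$$\tfrac12S_{nn}-3F\le Sm\cdot\tilde m\le2S_{nn}+2F\quad\text{in }\mathcal C. \tag{5.9}$$

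*Step 1: Choice of a point.* Bisect all sides of $Q$ repeatedly, each time keeping a box on which the integral in (5.8) is positive. The boxes shrink to a point $p=(p',p_n)\in Q$.

For $t\le1$, let $Q'$ be the largest of these boxes with diameter less than $t$. Then $Q'\subset B_t(p)$ and $|Q'|\ge t^n/C$. Also $\int_{B_{1000t}(p)}F\le Ct^n\mathcal MF$ at every point of $Q'$. Therefore

$$\int_{B_{1000t}(p)}F\le C\vartheta\int_{B_t(p)}S_{nn},\qquad\int_{B_t(p)}S_{nn}>0 . \tag{5.10}$$

Let $s=p_n-y$ be the depth below $p$. Define

$$P(t)=\{t\le s\le2t,\ |x-p'|\le4t\},\qquad D(t)=\{t/2\le s\le8t,\ |x-p'|\le12t\}.$$

Put $t_k=4^{-k}$, $P_k=P(t_k)$ for $k\ge-1$, and $D_k=D(t_k)$ for $k\ge0$. All these sets lie in

$$K=\{|x|\le20,\ -6\le y\le4\}.$$

Moreover $P_{-1}\subset\mathcal C\cap\{y\le-1\}$, and the point $(0,1)$ is interior to $D_0$.

*Step 2: A flux identity.* For $t\le1$ and $|\alpha|\le t$ let

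$$H=\big(\min\{s+\alpha,\ s+4t-|x-p'|\}\big)^+,\qquad\beta=\min\{1,(2-s/4t)^+\},\qquad h=\beta H .$$

On $\{H>0\}$ we have $-\nabla H=m=(\xi,1)$ with $|\xi|\le1$. On the support of $h$ we have $H\le9t$. Identity (5.2) becomes

$$\int_{\{H>0\}}\beta\,Sm\cdot V=\int_{\{4t<s<8t\}}\frac H{4t}\,Se_n\cdot V+\int h\,\big(S:\varepsilon(V)+f\cdot V\big). \tag{5.11}$$

The first integrand on the right is supported in $P(4t)\cap D(t)$.

First take $V=e_n$, $\alpha=t$ and $t\le1/64$. Then $\operatorname{supp}h\subset B_{15t}(p)\subset\Omega$ and $B_t(p)\subset\{H>0,\ \beta=1\}$. By (5.9),

$$\int_{B_t(p)}S_{nn}\le C\int_{P(4t)}S_{nn}+C\int_{B_{15t}(p)}F .$$

For small $\vartheta$ the last term is absorbed by (5.10). We choose $t=t_{k+3}$ and note that $D_k\subset B_{1000t}(p)$. This yields

$$\int_{D_k}F\le C\vartheta\int_{P_{k+2}}S_{nn},\qquad\int_{P_{k+2}}S_{nn}>0\qquad(k\ge0). \tag{5.12}$$

*Step 3: The displacement is almost vertical.* Fix $v\in X$ and put $b=v_n^+$. Let $q=(x,y)\in K$ and let $\omega\in\mathbb R^{n-1}$ be a unit vector. The unit ball centred at $(x+4000\omega,-8)$ lies in $\mathcal C\cap\{y\le-1\}$, which is a compact subset of $Z$. Averaging (5.5) over this ball and using (5.4) gives

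$$-4000\,v'(q)\cdot\omega+(y+8)\,v_n(q)\ge-\Lambda w(q)$$

for a.e. $q$ and all $\omega$. Since $2\le y+8\le12$, we get $v_n\ge-\Lambda w$ and $|v'|\le0.003\,b+\Lambda w$. Hence, a.e. in $K$,

$$v=b\,(\zeta,1)+r,\qquad|\zeta|\le0.003,\qquad|r|\le\Lambda w . \tag{5.13}$$

*Step 4: Comparison of two levels.* Suppose $q,z\in K$ and $z-q$ is a positive multiple of $(\xi,1)$ with $|\xi|\le104$. Then $|\zeta\cdot\xi|\le1/3$. So (5.5) and (5.13) give, for a.e. such pair,

$$b(q)\le2b(z)+\Lambda\big(w(q)+w(z)+I(q,z)\big).$$

Let $A_k$ be the ball of radius $t_k/16$ centred at $p-\frac5{16}t_ke_n$, and let $b_k$ be the mean of $b$ over $A_k$. This ball lies at least $t_k/8$ above $D_k$ and at least $t_k/8$ below $P_{k+2}$. The horizontal distances are at most $13t_k$. The inequality therefore applies to pairs in $D_k\times A_k$ and in $A_k\times P_{k+2}$. We average over $A_k$ and use (5.4) with radius $16t_k$:

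$$b\le2b_k+\Lambda w\ \text{ a.e. on }D_k,\qquad b_k\le2b+\Lambda w\ \text{ a.e. on }P_{k+2}.$$

Set

$$a_k=\int_{P_k}S_{nn}\,b .$$

By (5.3) and Hölder's inequality, $\int_K(|S|+|f|)w\le\Lambda N(v)$. Consequently

$$b_k\int_{P_{k+2}}S_{nn}\le2a_{k+2}+\Lambda N(v). \tag{5.14}$$

Together with (5.12) this gives

$$\int_{D_k}Fb\le2b_k\int_{D_k}F+\Lambda N(v)\le C\vartheta\,a_{k+2}+\Lambda N(v). \tag{5.15}$$

*Step 5: Iteration.* Now use (5.11) with $V=v$, $t=t_k$ and $\alpha=-t_k/2$, where $k\ge0$. Then $\operatorname{supp}h\subset D_k\subset G$ and $P_k\subset\{H>0,\ \beta=1\}$. From (5.1), (5.9) and (5.13) we obtain

$$a_k\le Ca_{k-1}+C\int_{D_k}Fb+\Lambda N(v).$$

By (5.15) there is $C_1=C_1(n)\ge1$ with

$$a_k\le C_1a_{k-1}+C_1\vartheta\,a_{k+2}+\Lambda N(v)\qquad(k\ge0).$$

Also $a_{-1}\le\Lambda N(v)$, because $P_{-1}$ is a compact subset of $Z$.

Let $\theta=1/(4C_1)$ and $M=\sup_{k\ge-1}\theta^ka_k$. This number is finite, since $a_k\le\|S\|_{L^2}\|v\|_{L^2}$. We require $C_1\vartheta\theta^{-2}\le1/4$. Multiplying the recursion by $\theta^k$ then gives $M\le M/2+\Lambda N(v)$. In particular $a_2\le\Lambda N(v)$.

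By (5.14) and the positivity in (5.12), $b_0\le\Lambda N(v)$. Step 4 and (5.13) now give $|v|\le\Lambda w$ on $D_0$. The point $p$ does not depend on $v$, so (5.3) shows that $(0,1)\in Z$. This contradicts the hypothesis. ∎

### 5.3. The interface carries no force

**Proposition 5.3.** *We have $\operatorname{div}(1_US)=1_Uf$ in the sense of distributions in $G$.*

*Proof.* The claim is local, and it is clear in $Z$ and in $U$. Consider a point of $G\cap\partial Z$. By Lemma 5.1 we can choose orthonormal coordinates centred there, cubes $Y_j=(-ja,ja)^{n-1}$ and a box $O=Y_3\times(-a',a')\Subset G$ with

$$Z\cap O=\{y<\gamma(x)\},\qquad U\cap O=\{y>\gamma(x)\}.$$

Here $\gamma$ is concave and Lipschitz, and $|\gamma|<a'/2$. Constants $C$ may now depend on this chart, but not on the small parameter $\delta$. Put $\Phi=|S|+|f|$.

*Step 1: A covering.* For $x\in Y_2$, let $\rho(x)$ be the largest $\rho\le\sqrt\delta$ such that $\gamma$ differs from some affine function by at most $\delta/4$ on $B_\rho(x)$. The function $\rho$ is $1$-Lipschitz, and $\rho\ge\delta/C$. Lemma 8.1 in the appendix shows that

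$$\int_{Y_2}\rho^{-2}\le C/\delta . \tag{5.16}$$

Put $r=\rho/(2R)$. By Vitali's lemma there are points $x_i\in Y_1$, with $r_i=r(x_i)$, such that the balls $B_{r_i/n}(x_i)$ cover $Y_1$ and the balls $B_{r_i/(5n)}(x_i)$ are disjoint. On $B_{Rr_i}(x_i)$ the function $\rho$ lies between $\rho(x_i)/2$ and $3\rho(x_i)/2$. Hence these larger balls have bounded overlap.

Let $l_i$ be an affine function belonging to $x_i$, and set $m_i=(-\nabla l_i,1)$ and $\eta_i=\delta/r_i$. Then $\sqrt\delta\le\eta_i\le C$. By concavity, $|\nabla\gamma-\nabla l_i|\le C\eta_i$ on $B_{Rr_i}(x_i)$.

*Step 2: The estimate on one box.* Use the coordinates

$$\tilde x=(x-x_i)/r_i,\qquad\tilde y=(y-l_i(x))/\delta,$$

with $c=\delta^2$ in (5.7). Then

$$\tilde S_{nn}=Sm_i\cdot m_i,\qquad\tilde S'=\eta_i^2S',\qquad|\tilde f|\le C\delta|f|\le C\eta_i^2|f| .$$

Let $\mathcal C_i$ and $Q_i$ be the sets corresponding to $\mathcal C$ and $Q$, and let $\kappa_i^2$ be the mean of $\Phi^2$ over $\mathcal C_i$. Since $|\gamma-l_i|\le\delta/4$, Proposition 5.2 applies. It gives

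$$\int_{Q_i}Sm_i\cdot m_i\le C\eta_i^2\kappa_i|Q_i| .$$

Positivity implies $|Sm_i|^2\le|S|\,(Sm_i\cdot m_i)$. By the Cauchy–Schwarz inequality, $\int_{Q_i}|Sm_i|\le C\eta_i\kappa_i|Q_i|$. With $m=(-\nabla\gamma,1)$ we have $|m-m_i|\le C\eta_i$, and so

$$\frac1\delta\int_{Q_i}|Sm|\le C\,r_i^{n-1}\eta_i\kappa_i .$$

*Step 3: Summation.* Let

$$\chi_\delta=\min\big\{1,\ \tfrac2\delta\big(y-\gamma(x)-\tfrac94\delta\big)^+\big\}.$$

Over $Y_1$, the support of $\nabla\chi_\delta$ is covered by the boxes $Q_i$. Bounded overlap and (5.16) give

$$\int_{O\cap\{x\in Y_1\}}|S\nabla\chi_\delta|\le C\Big(\sum_ir_i^{n-1}\eta_i^2\Big)^{1/2}\Big(\sum_ir_i^{n-1}\kappa_i^2\Big)^{1/2}\le C\delta^{1/2}\Big(\frac1\delta\int_{O\cap\{|y-\gamma|\le11\delta\}}\Phi^2\Big)^{1/2}.$$

The right side tends to zero as $\delta\to0$. Apply (5.2) with constant $V$ and $h=\chi_\delta\varphi$, where $\varphi\in C_c^\infty(Y_1\times(-a',a'))$. In the limit, $\int_U(SV\cdot\nabla\varphi+\varphi f\cdot V)=0$. ∎

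## 6. Main result

**Theorem 6.1.** *Let Assumption 3.1 hold, together with one of the following conditions:*

- *(i) $\Sigma$ contains a bounded field;*
- *(ii) $\Sigma\neq\emptyset$ and $(\Gamma_N,g)$ is piecewise regular.*

*Then the following statements hold.*

*(a) For every compact $K\subset G$ there is $C_K$ such that, for all $v\in X$,*

$$\|v\|_{L^{2n/(n-1)}(K)}+\|\varepsilon(v)\|_{L^1(K)}\le C_K\big(\|\varepsilon(v)^-\|_{L^2(\Omega)}+|\ell(v)|\big).$$

*(b) An equilibrium exists. More precisely, every minimising sequence $(v_k)$ of $J$ has a subsequence that converges in $L^2_{\rm loc}(G)$. The stresses $\sigma_{v_k}$ converge to a field $\sigma$ in $L^2(\Omega)$, and $(u_0+v,\sigma)$ is an equilibrium for every such limit $v$.*

*(c) For every compact $K\subset G$ there are $\tau\in\Sigma$ and $c>0$ with $\tau\le-cI$ a.e. on $K\cap\Omega$.*

Part (c) says that a local safe load condition holds automatically. Part (b) and Lemmas 4.1 and 4.2 give a characterisation.

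**Corollary 6.2.** *Let Assumption 3.1 hold and let $(\Gamma_N,g)$ be piecewise regular. Then*

$$\text{an equilibrium exists}\iff\Sigma\ne\emptyset\iff\inf_XJ>-\infty .$$

### 6.1. Proof of (a)

Choose $\sigma_0\in\Sigma$, bounded in case (i), and let $Z$ and $U$ be as in Section 5. Define $T\in H^{-1}(\mathbb R^n)$ by

$$T(\varphi)=\int_U\sigma_0d\cdot\nabla\varphi-\varphi\,f\cdot d . \tag{6.1}$$

By Proposition 5.3, $T$ is supported in $\Gamma_N$. Lemma 8.2 in the appendix shows that $T\ge0$. Taking $\varphi=1$ near $\bar\Omega$ gives $\int_Uf\cdot d\le0$. By (A3) the open set $U$ is empty.

Thus $Z$ is dense in $G$. For every open ball $B\subset G$, the set $Z\cap B$ is convex and dense in $B$, and so equals $B$. Hence $Z=G$, and (a) is (5.6). ∎

### 6.2. Proof of (b)

Write $\sigma_k=\sigma_{v_k}$ and $\lambda_k=\lambda_{v_k}$. By Lemma 4.1, $\sigma_k\to\sigma$ in $L^2$ and $\sigma:\lambda_k\to0$ in $L^1$, where $\sigma$ minimises $J^*$ on $\Sigma$. We have

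$$\varepsilon(v_k)=\mathbb A\sigma_k-\varepsilon(u_0)+\lambda_k,\qquad\ell(v_k)=\tfrac12\int_\Omega\mathbb A\sigma_k:\sigma_k-J(v_k).$$

Since $\lambda_k\ge0$, the numbers $N(v_k)$ are bounded.

By (a) and the compact embedding of $BD$ into $L^1$ on balls [T85], a subsequence converges in $L^1_{\rm loc}(G)$. Since $2n/(n-1)>2$, it converges in $L^2_{\rm loc}(G)$. Any such limit $v$ lies in $BD_{\rm loc}(G)$ and vanishes outside $\Omega$. The measure $\lambda$ of Definition 4.3 is the distributional limit of $\lambda_k$, so $\lambda\ge0$.

For $\varphi\in C_c^1(G)$, test the equilibrium equation for $\sigma$ with $\varphi v_k$:

$$\int_\Omega\varphi\,\sigma:\lambda_k=\int_\Omega\varphi f\cdot v_k-\sigma v_k\cdot\nabla\varphi-\varphi\,\sigma:(\mathbb A\sigma_k-\varepsilon(u_0)).$$

Passing to the limit gives (4.2). ∎

### 6.3. Proof of (c)

We have $\ell(v)\le\|\sigma_0\|_{L^2}\|\varepsilon(v)^-\|_{L^2}$, and therefore

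$$|\ell(v)|\le-\ell(v)+2\|\sigma_0\|_{L^2}\|\varepsilon(v)^-\|_{L^2}.$$

By (a) there are $c,C>0$ with

$$\ell(v)+c\int_{K\cap\Omega}\operatorname{div}v\le C\|\varepsilon(v)^-\|_{L^2}.$$

Lemma 4.2 represents the left side by a field $\tau'\le0$. Then $\tau=\tau'-c1_KI$ has the required properties. ∎

### 6.4. Examples

In all examples $f=-e_n$.

**Example 6.3 (Walls and vaults).** Let $\omega\subset\mathbb R^{n-1}$ be a bounded Lipschitz domain and let $g=0$.

For a wall $\{x\in\omega,\ 0<y<\psi(x)\}$ fixed at its base, with $\psi$ Lipschitz and positive on $\bar\omega$, the field $-(\psi(x)-y)\,e_n\otimes e_n$ belongs to $\Sigma$.

For the vault $\{x\in\omega,\ 0<y+|x|^2/2<1\}$ fixed along its lateral boundary, the field

$$-\frac1{n-1}\sum_{j<n}(e_j-x_je_n)\otimes(e_j-x_je_n)$$

belongs to $\Sigma$.

Both fields are bounded, so equilibria exist for every $\mathbb A$ and every settlement $u_0$. Both fields are singular matrices at every point. By (8.1) below, the uniform safe load condition fails whenever there is a smooth free face.

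In the next two examples $\Omega=(0,1)^2$, $\mathbb A$ is the identity, $u_0=0$, and

$$\sigma=-(p(x)+1-y)\,e_2\otimes e_2$$

with a bounded function $p\ge1$. We take $g=\sigma\nu$ on $\Gamma_N$, so that $\sigma\in\Sigma$. Uniaxial fields of this kind are a familiar source of explicit solutions [LZ03, F10].

**Example 6.4 (Infinite crack strain).** Let $\Gamma_D=(0,1)\times\{0\}$ and $p(x)=2-\sqrt x$. Then (A3), (i) and (ii) all hold. The field

$$v=\big(\tfrac12p'(x)y^2,\ -(p(x)+1)y+\tfrac12y^2\big)$$

satisfies $\varepsilon(v)=\sigma+\lambda$ with $\lambda=\frac18x^{-3/2}y^2\,e_1\otimes e_1$.

Replacing $p$ by $p(\cdot+1/k)$ gives fields $v_k\in X$ with $\varepsilon(v_k)=\sigma_k+\lambda_k$, where $\lambda_k\ge0$, $\sigma:\lambda_k=0$ and $\sigma_k\to\sigma$ in $L^2$. For $\tau\in\Sigma$,

$$\int\sigma_k:(\tau-\sigma)=-\int\lambda_k:\tau\ge0 .$$

Letting $k\to\infty$ shows that $\sigma$ minimises $J^*$.

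The formula for $\sigma$ is smooth in the strip $(0,1)\times(-\infty,1)\subset G$. For any equilibrium, (4.2) therefore gives $\lambda_{22}=0$ in this strip, and then $\lambda_{12}=0$ by positivity. These two equations and the vanishing of the displacement for $y<0$ determine it uniquely.

So $(v,\sigma)$ is the only equilibrium. Its crack strain has infinite mass, and $v$ lies neither in $BD(\Omega)$ nor in $L^2(\Omega)^2$.

**Example 6.5 (Non-existence without (A3)).** Let $\Gamma_D=\{0\}\times(0,1)$ and $p=1+1_{\{x>1/2\}}$. The load on the bottom face now points upwards. All other hypotheses of Theorem 6.1 hold.

Testing $\tau\in\Sigma$ with $(x,0)$ gives $\int\tau_{11}=0$. Hence $\tau_{11}=\tau_{12}=0$, and the equilibrium equation forces $\tau=\sigma$.

If an equilibrium existed, (4.3) would give $\lambda_{22}=\lambda_{12}=0$ in $\Omega$. The Saint-Venant compatibility condition would then read $\partial_y^2\lambda_{11}=p''$. Testing with $\varphi(x)\psi(y)$, where $\int\psi=1$, shows that $p''$ is a measure. This is false, so there is no equilibrium.

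## 7. Open problems

Section 5 holds for every Lipschitz domain and every $\sigma_0\in\Sigma$. The alternative (i) or (ii) enters only through Lemma 8.2. We do not know whether Corollary 6.2 extends to arbitrary Lipschitz boundaries, or to loaded curved faces.

Theorem 6.1 gives no rate for the growth of $C_K$ as $K$ approaches $\Gamma_N$. In particular we have not shown that the displacement is integrable over $\Omega$. Uniqueness of the displacement is not asserted either.

## 8. Appendix

### 8.1. Flatness of concave functions

**Lemma 8.1.** *Let $\gamma$ be concave and Lipschitz on $Y_3=(-3a,3a)^{n-1}$, and let $\sqrt\delta<a/2$. Then the function $\rho$ in the proof of Proposition 5.3 satisfies (5.16).*

*Proof.* For $j<n$ and $x\in Y_{5/2}$, let $\rho_j(x)$ be the largest $t\le\sqrt\delta$ with

$$2\gamma(x)-\gamma(x+te_j)-\gamma(x-te_j)\le\delta/4 .$$

Let $l$ be a supporting affine function of $\gamma$ at $x$. Then $l-\gamma$ is convex and non-negative, and it is at most $\delta/4$ at the points $x\pm\rho_j(x)e_j$. The same bound holds on their convex hull, so $\rho\ge\min_j\rho_j/n$. It therefore suffices to bound $\int\rho_j^{-2}$ on each line in direction $e_j$.

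On such a line, $\mu=-\gamma''$ is a non-negative measure of mass at most $2\operatorname{Lip}\gamma$. The second difference above equals $\int(t-|z-x|)^+d\mu(z)$. It follows that $\rho_j$ is $1$-Lipschitz on the line, and that

$$\frac\delta4=\int(\rho_j(x)-|z-x|)^+\,d\mu(z)\qquad\text{whenever }\rho_j(x)<\sqrt\delta .$$

Where the integrand is positive, it is at most $\rho_j(z)$, and $3\rho_j(x)\ge\rho_j(z)+|z-x|$. By Fubini's theorem,

$$\frac\delta4\int_{\{\rho_j<\sqrt\delta\}}\frac{dx}{\rho_j(x)^2}\le\int\!\!\int_{\mathbb R}\frac{9\rho_j(z)}{(\rho_j(z)+|z-x|)^2}\,dx\,d\mu(z)\le36\operatorname{Lip}\gamma ,$$

where on the left $x$ ranges over the part of the line in $Y_2$. On the remaining set $\rho_j^{-2}=1/\delta$. ∎

### 8.2. Normal trace

**Lemma 8.2.** *Under the hypotheses of Theorem 6.1, the distribution $T$ in (6.1) is non-negative.*

*Proof in case (i).* A bounded vector field $j$ on $\Omega$ with integrable divergence has a normal trace $t\in L^\infty(\partial\Omega)$. It satisfies

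$$\int_\Omega j\cdot\nabla\varphi+\varphi\operatorname{div}j=\int_{\partial\Omega}t\varphi\,d\mathcal H^{n-1}$$

for smooth $\varphi$ [A83]. By Lemma 5.1, $G\cap\partial Z$ is a null set. By Proposition 5.3, the fields $1_U\sigma_0d$ and $1_Z\sigma_0d$ therefore have normal traces $t_U$ and $t_Z$.

We have $T=t_U\mathcal H^{n-1}$ on $\partial\Omega$, and $t_U=0$ on $\Gamma_D$. By (A1) and (A3), $t_U+t_Z=g\cdot d\ge0$ a.e. on $\Gamma_N$. So it suffices to show $t_Ut_Z=0$ a.e.

Almost every $z_0\in\partial\Omega$ is a point of differentiability of $\partial\Omega$, is a Lebesgue point of both traces, and satisfies $r^{1-n}\int_{B_r(z_0)}|f|\to0$ [EG15]. At such a point $(\Omega-z_0)/r$ converges to an open half-space $\Pi$.

By Lemma 5.1, $(Z-z_0)/r$ meets each compact convex subset of $\Pi$ in a convex set once $r$ is small. Along a subsequence, these sets converge in $L^1_{\rm loc}(\Pi)$ to a convex set $Z_\infty$, possibly empty. Rescaling the Green formula gives, for $\varphi\in C_c^\infty(\mathbb R^n)$,

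$$\Big|t_Z(z_0)\int_{\partial\Pi}\varphi\Big|\le C\int_{Z_\infty}|\nabla\varphi|,\qquad\Big|t_U(z_0)\int_{\partial\Pi}\varphi\Big|\le C\int_{\Pi\setminus Z_\infty}|\nabla\varphi| .$$

Suppose $t_Z(z_0)\neq0$. Then every ball centred on $\partial\Pi$ meets $Z_\infty$ in positive measure. By convexity, $Z_\infty$ contains a slab adjacent to $\partial\Pi$. The second inequality, with $\varphi$ of small support, gives $t_U(z_0)=0$.

*Proof in case (ii).* A compact set $E$ with $\mathcal H^{n-2}(E)<\infty$ has zero capacity [EG15]. That is, there are smooth functions $0\le\zeta_k\le1$, equal to $1$ near $E$, that tend to $0$ in $H^1$. For $n=2$ one uses logarithmic cutoffs.

Since $T\in H^{-1}$, we have $T(\varphi)=\lim T((1-\zeta_k)\varphi)$ for smooth $\varphi$. Such sets can therefore be ignored in proving $T\ge0$. It remains to treat the two kinds of balls $B$ in Definition 3.2.

*Step 1: Flat faces.* Let $\Omega\cap B$ be a half-ball. By Lemma 5.1, $Z\cap\Omega\cap B$ is convex. Its closure meets the hyperplane of the face in a compact convex set $A$, possibly empty.

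Near a point of the face outside $A$, the set $U$ coincides with $\Omega$. There $T=g\cdot d\,\mathcal H^{n-1}\ge0$. Near an interior point of $A$ relative to the hyperplane, $\Omega$ is contained in $Z$ by convexity, so $T=0$. What remains is the boundary of $A$ in the hyperplane, which has finite $\mathcal H^{n-2}$ measure.

*Step 2: Curved free faces.* Locally $\Omega=\{y>\gamma(x)\}$ with $\gamma\in C^{1,1}$, and $g=0$. Put $s=y-\gamma(x)$, $m=\nabla s$ and $S=-\sigma_0$. Let $\varphi$ be smooth with support in the chart, and let $L_\delta=\operatorname{supp}\varphi\cap\{0<s<\delta\}$.

Since $S,f\in L^2$, we have $\int_{L_\delta}(|S|+|f|)=o(\delta^{1/2})$. Testing the equilibrium equation with the Lipschitz field $\varphi^2(\delta-s)^+m\in X$ gives

$$\int_{L_\delta}\varphi^2\,Sm\cdot m\le C\delta\int_{L_\delta}(|S|+|f|)=o(\delta^{3/2}). \tag{8.1}$$

Using $|Sm|^2\le|S|\,(Sm\cdot m)$ and the Cauchy–Schwarz inequality, we obtain

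$$\frac1\delta\int_{L_\delta}|\varphi|\,|Sm|\to0 .$$

Let $\chi_\delta=\min\{1,(2s/\delta-1)^+\}$. The function $\chi_\delta\varphi$ has compact support in $\Omega$, so $T(\chi_\delta\varphi)=0$. The term containing $\nabla\chi_\delta$ tends to zero by the last limit. Hence $T(\varphi)=0$. ∎
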